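\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathrm{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
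\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subconvexity and the central character]{Subconvexity for $\mathrm{GL}(2)$ and the Factorization of the Central Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a unitary cuspidal representation of $\mathrm{GL}_2$ over a number field $F$, and let $P$ be the largest norm of a prime ideal at which its central character $\omega$ ramifies. We prove
\[
L(1/2,\pi)\ll_{F,\eps}P^{\delta}\,C(\pi)^{\frac14-\delta+\eps},
\]
with $\delta=1/48$ for $F=\mathbb{Q}$ and $\delta=5/248$ in general. This replaces Yang's saving $1/120$ by $\delta$ in all Archimedean aspects, including the special point $L(1/2+it_f,f)$, in the depth aspect, and for smooth conductors. The factor $P^{\delta}$ may be omitted if $C(\omega)\le C(\pi)^{0.71}$. The main ingredient is a Weyl-strength bound for the second moment of $L(1/2,\sigma\times\omega)$ over all $\sigma$ of a given level.
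\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_2$ over a number field $F$, with central character $\omega$. The convexity bound $L(1/2,\pi)\ll C(\pi)^{1/4+\eps}$ is hardest to improve when $C(\omega)$ is as large as $C(\pi)$. This happens for newforms with primitive nebentypus, and for Maass forms at the special point $1/2+it_f$. Subconvexity is due to Duke, Friedlander and Iwaniec \cite{DFI02} in the first case and to Michel and Venkatesh \cite{MV10} in general. Blomer and Khan \cite{BK19b} obtained the saving $1/128$ at prime level, and Yang \cite{Yan26} recently proved, for every $\pi$,
\begin{equation}\label{eq:yang}
L(1/2,\pi)\ll_{F,\eps}C(\pi)^{\frac14-\frac1{120}+\eps}.
\end{equation}

Yang's reciprocity formula converts an amplified fourth moment into sums of $L(1/2,\sigma)^3L(1/2,\sigma\times\omega)$, where the level of $\sigma$ is composed of amplifier primes. For \eqref{eq:yang}, the twisted factor is estimated one $\sigma$ at a time, by a bound of Burgess type. We estimate it in mean square over a whole level, and we obtain Weyl strength when the conductor of $\omega$ has a divisor of suitable size.

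\subsection{Subconvexity Bounds}
Let $P$ be the largest norm of a prime ideal dividing the conductor of $\omega$, with $P=1$ if there is none. Put
\[
\delta_F=\tfrac1{48}\quad\text{if }F=\mathbb{Q},\qquad \delta_F=\tfrac5{248}\quad\text{otherwise}.
\]

\begin{thmx}\label{thmA}
Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_2/F$. Then
\begin{align}
L(1/2,\pi)&\ll_{F,\eps}P^{\delta_F}C(\pi)^{\frac14-\delta_F+\eps},\label{eq:A1}\\
L(1/2,\pi)&\ll_{F,\eps}C(\pi)^{\frac14-\frac1{72}+\eps}+P^{\frac1{32}}C(\pi)^{\frac14-\frac1{32}+\eps}.\label{eq:A2}
\end{align}
Moreover, whatever the size of $P$,
\begin{equation}\label{eq:A3}
L(1/2,\pi)\ll_{F,\eps}
\begin{cases}
C(\pi)^{\frac14-\delta_F+\eps}&\text{if }C(\omega)\le C(\pi)^{71/100},\\
C(\pi)^{\frac14-\frac1{35}+\eps}&\text{if }C(\omega)\le C(\pi)^{4/7}.
\end{cases}
\end{equation}
\end{thmx}

Applying \eqref{eq:A1} to twists by $|\cdot|^{it}$ gives the following.

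\begin{cor}
Let $f$ be a Hecke--Maass newform of level $q$, spectral parameter $t_f$ and nebentypus $\chi$. Let $P$ be the largest prime factor of the conductor of $\chi$, or $1$ if $\chi$ is trivial. For $t\in\mathbb{R}$,
\[
L(1/2+it,f)\ll_\eps P^{\frac1{48}}\big(q(1+|t+t_f|)(1+|t-t_f|)\big)^{\frac14-\frac1{48}+\eps}.
\]
In particular, $L(1/2+it_f,f)\ll_{q,\eps}(1+|t_f|)^{\frac14-\frac1{48}+\eps}$ for real $t_f$.
\end{cor}

\begin{remark}
By \eqref{eq:A2}, the bound \eqref{eq:yang} is improved unless $\omega$ ramifies at a prime of norm at least $C(\pi)^{11/15-o(1)}$. One would like \eqref{eq:A1} with no factor $P^{\delta_F}$, and we have not been able to prove this. For prime level, primitive nebentypus and bounded Archimedean parameters, our method gives nothing new.
\end{remark}

\subsection{A Hybrid Bound}
Let $\ff=\prod_v\fp_v^{m_v}$ be the conductor of $\omega$, and let $q_v=\N\fp_v$.

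\begin{defn}
A number $Q=\prod_vQ_v$ is \emph{admissible} for $\omega$ if $1\le Q_v\le C_v(\omega)^{1/2}$ for $v\mid\infty$, and $Q_v=q_v^{k_v}$ with an integer $0\le k_v\le\lceil m_v/2\rceil$ for $v<\infty$.
\end{defn}

Let $\vartheta\le 7/64$ be an exponent towards the Ramanujan conjecture \cite{BB11}. Theorem \ref{thmA} is deduced from the next result.

\begin{thmx}\label{thmB}
Let $\kappa=1/5$; if $F=\mathbb{Q}$, one may also take $\kappa=1/6$. Put $\rho=C(\omega)/C(\pi)$. For every admissible $Q$,
\[
L(1/2,\pi)\ll_{F,\eps}C(\pi)^{\frac14+\eps}\bigg[\Big(\frac{Q}{\rho^{2\vartheta}C(\pi)}\Big)^{\frac1{24+16\kappa}}+\Big(\frac{\rho^{2-4\vartheta}}{Q}\Big)^{\frac1{16+32\kappa}}\bigg].
\]
\end{thmx}

The choice $Q=1$ is always admissible. With $\vartheta=7/64$ it already sharpens \cite[Theorem B]{Yan26} throughout $C(\pi)^{1/10}\le C(\omega)\le C(\pi)^{5/6}$. At $C(\omega)=C(\pi)^{1/2}$, for example, the saving rises from less than $1/61$ to more than $1/31$.

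\subsection{A Twisted Second Moment}
Let $\cG(\fn,T)$ be the cuspidal and continuous spectrum of $\mathrm{PGL}_2/F$ of conductor exactly $\fn$ that is spherical at infinity with spectral parameter at most $T$. Let $d\sigma$ be the harmonic measure; see \S\ref{sec:notation}.

\begin{thmx}\label{thmC}
Let $\omega$ be a unitary Hecke character, $Q$ admissible for $\omega$, and $\fn\ne\cO_F$ coprime to $\ff$. There is $B=B(F,\eps)$ such that, for $T\ge2$,
\[
\int_{\cG(\fn,T)}|L(1/2,\sigma\times\omega)|^2\,d\sigma\ll_{F,\eps}T^B(C(\omega)\N\fn)^\eps\Big(Q\,\N\fn+\frac{C(\omega)}{Q^{1/2}}\Big).
\]
\end{thmx}

When the two terms can be balanced, the bound is $(C(\omega)^2\N\fn)^{1/3+\eps}$. The whole level then costs no more than the Weyl bound for one term.

Bounds of the shape given by $Q=1$ are due to Khan \cite{Kha20}; see Yang \cite{Yan23b} for number fields. Enlarging the level by the full conductor of $\omega$ is the method of Bykovski\u{\i} \cite{Byk96}, developed in \cite{BH08,Yan23a}. Using a divisor instead is in the spirit of Heath-Brown's $q$-analogue of van der Corput's method \cite{HB78}. The level-one Archimedean prototype is Jutila's mean square \cite{Jut04}, and a Weyl bound for a fixed form in the depth aspect is proved in \cite{BM15}. We use the translated toric periods of \cite{MV10,Wu14}, and Archimedean vectors localized as in \cite{NV21,BJN23}.

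\subsection{A Fifth Moment}
For $L>D_F$ and $e_1,e_2\in\{1,2\}$, let $\mathcal N$ be the set of ideals $\fp_1^{e_1}\fp_2^{e_2}$ with distinct primes $L<\N\fp_i\le2L$, and put $N=L^{e_1+e_2}$.

\begin{thmx}\label{thmD}
There is $B=B(F,\eps)$ such that, for $T\ge2$,
\[
\sum_{\fn\in\mathcal N}\int_{\cG(\fn,T)}L(1/2,\sigma)^5\,d\sigma\ll_{F,\eps}T^BL^{2+\eps}N.
\]
\end{thmx}

At prime level the fifth moment was bounded, with a loss depending on $\vartheta$, by K{\i}ral and Young \cite{KY21}, Blomer and Khan \cite{BK19a} and Yang \cite[\S10.9]{Yan26}. Our proof adapts the argument of the last two papers. The average over $\fn$ removes the loss.

\subsection{Discussion of the Proof}
Suppose $C(\omega)\asymp C(\pi)=C$. An amplifier over primes of size $L$ produces levels of norm up to $N=L^4$, and gives roughly
\[
|L(1/2,\pi)|^4\ll\frac CL+\Big(\frac CN\Big)^{\frac12}\Big(\sum_\sigma L(1/2,\sigma)^6\Big)^{\frac12}\Big(\sum_\sigma|L(1/2,\sigma\times\omega)|^2\Big)^{\frac12}.
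\]
Theorem \ref{thmD} bounds the sixth moment by $N^{1+\kappa}$ on average. With the best $Q$, Theorem \ref{thmC} bounds the second moment by $C^{2/3}N^{1/3}$. Hence we may take $L^{10+12\kappa}=C$. A Lindel\"of-on-average sixth moment would give the saving $1/40$.

\subsection{Outline of the Paper}
Part 1 contains the moment estimates. In \S\ref{sec2} we reduce Theorem \ref{thmC} to a sum of orbital integrals, which we bound in \S\ref{sec3}. Theorem \ref{thmD} is proved in \S\ref{sec4}. In Part 2 we insert both theorems into the amplified fourth moment. Sections \ref{sec4} and \ref{sec5} rely on the results of \cite{Yan26}, which are recalled where they are used.

\subsection{Notation}\label{sec:notation}
\subsubsection{Groups and Measures}
Implied constants, and the exponent $B$, may depend on $F$ and $\eps$ and may change from line to line. Write $\A$ for the adeles, $\fD$ for the different and $D_F=\N\fD$. Let $G=\mathrm{PGL}_2$, with upper triangular subgroup $\mathbf B$, and $[G]=G(F)\backslash G(\A)$. Put
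\[
a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad n(x)=n^+(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad n^-(x)=\begin{pmatrix}1&\\x&1\end{pmatrix}.
\]
The compact groups $K_v$ and $K_0(\fn)$ and the additive character $\psi$ are the standard ones. At finite places, $\cO_v$, $\cO_v^\times$ and $K_v$ have volume $1$. At $v\mid\infty$ we write $r_v=[F_v:\mathbb{R}]$ and $|\cdot|_v=|\cdot|^{r_v}$. We abbreviate $\Omega=C(\omega)$.

\subsubsection{The Spectrum}
The set $\cG(\fn)$ consists of the cuspidal representations of $G(\A)$ and the unitary Eisenstein representations $\mu|\cdot|^{it}\boxplus\overline\mu|\cdot|^{-it}$ that have conductor $\fn$ and satisfy $\sigma_v=|\cdot|_v^{\nu_v}\boxplus|\cdot|_v^{-\nu_v}$ for $v\mid\infty$. Here $\mu$ runs over the characters of $F^\times\backslash\A^{(1)}$. Put $|\nu|=\sum_v|\nu_v|$; the subset $\cG(\fn,T)$ is defined by $|\nu|\le T$. The measure $d\sigma$ gives a cuspidal $\sigma$ the mass $L(1,\sigma,\Ad)^{-1}$ and equals $|L(1+2it,\mu^2)|^{-2}dt$ on the continuous part.

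We have $L(1/2,\sigma)\ge0$ by \cite{Guo96}. We also use the standard bounds (\cite[Lemma 3]{BH10}, \cite{Li10})
\begin{equation}\label{eq:RS}
L(1,\sigma,\Ad)^{\pm1}\ll C(\sigma)^\eps\ \ (\sigma\text{ cuspidal}),\qquad\sum_{\N\fm\le X}|\lambda_\sigma(\fm)|^2\ll X(XC(\sigma))^\eps.
\end{equation}

\subsubsection{Whittaker Functions}
For $W\in C_c^\infty(F_\infty^\times)$, let $\varphi_{\sigma,W}\in\sigma$ be the vector with Kirillov function $W$ at infinity that is new at each finite place. We normalize the finite Kirillov functions to equal $\lambda_\sigma(\fp_v^e)q_v^{-e/2}$ on the generators of $\fp_v^e\fD_v^{-1}$. The norm formulas of \cite[\S2.2]{MV10} and Bessel's inequality give, for $\Theta\in L^2([G])$,
\begin{equation}\label{eq:bessel}
\int_{\cG(\fn,T)}\Big|\int_{[G]}\varphi_{\sigma,W_\sigma}\Theta\Big|^2d\sigma\ll\N\fn^\eps\,\|\Theta\|^2\sup_\sigma\|W_\sigma\|^2_{L^2(F_\infty^\times)}.
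\end{equation}
At a real place, the standard $\mathfrak{sl}_2$-triple acts in the Kirillov model by
\begin{equation}\label{eq:kir}
E^+=2\pi iy,\qquad H=2y\partial_y,\qquad E^-=(2\pi iy)^{-1}\big(\nu_v^2-(y\partial_y-\tfrac12)^2\big).
\end{equation}
At a complex place the same formulas hold in each of the variables $y$ and $\overline y$.

\part{Moment Estimates}

\section{Reduction of the Second Moment to Orbital Integrals}\label{sec2}

\subsection{Short Sums}
We need the spectral large sieve in a weak form.

\begin{lemma}\label{lem:sieve}
For $X\ge1/2$ and complex numbers $a_\fm$ supported on $X/2\le\N\fm\le2X$,
\[
\int_{\cG(\fn,T)}\Big|\sum_\fm a_\fm\lambda_\sigma(\fm)\Big|^2d\sigma\ll T^{O_F(1)}(\N\fn+X)^{1+\eps}\sum_\fm|a_\fm|^2.
\]
\end{lemma}

\begin{proof}
Fix $W\ne0$. For $b\in L^2(\cG(\fn,T))$ put $\varphi=\int b(\sigma)\varphi_{\sigma,W}\,d\sigma$. Parseval's identity on $F\backslash\A$, Sobolev's inequality on $G(F_\infty)$ and $K_0(\fn)$-invariance give
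\begin{align*}
\sum_{X/2\le\N\fm\le 2X}\Big|\int b(\sigma)\lambda_\sigma(\fm)\,d\sigma\Big|^2&\ll X\int_{\substack{y\in F^\times\backslash\A^\times\\|y|\asymp1/X}}\int_{F\backslash\A}|\varphi(n(x)a(y))|^2dx\,d^\times y\\
&\ll\N\fn^{1+\eps}\sum_D\int_{\mathcal S}|D\varphi(g)|^2dg.
\end{align*}
Here $D$ runs over a fixed finite set of invariant differential operators, and $\mathcal S\subset\mathbf B(F)\backslash G(\A)$ consists of the $n(x)a(y)k$ with $|y|\asymp1/X$ and $k\in K_\infty K_0(\fn)$.

Let $\mathrm{ht}(n(x)a(y)k)=|y|$ for $k\in\prod_v K_v$, and let $z$ be a finite idele generating $\fn$. On $\mathcal S$ we have $\mathrm{ht}(ga(z)^{-1})\asymp\N\fn/X$. For $g$ in a Siegel set, the sum of $\mathrm{ht}(\gamma g)^{1+\eps}$ over the nontrivial cosets $\gamma\in\mathbf B(F)\backslash G(F)$ is bounded. Hence the fibres of $\mathcal S\to[G]$ have $O(1+(X/\N\fn)^{1+\eps})$ points. Finally, $\|D\varphi\|^2\ll T^{O_F(1)}\N\fn^\eps\|b\|^2$ by \eqref{eq:kir} and the dual form of \eqref{eq:bessel}. The lemma follows by duality.
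\end{proof}

In particular, $\cG(\fn,T)$ has measure $\ll T^{O_F(1)}\N\fn^{1+\eps}$.

Put $Z=\Omega\,\N\fn$. In \S\ref{sec2} and \S\ref{sec3} we write $x\lesssim y$ for $x\ll Z^{O_F(\eps)}y$. In proving Theorem \ref{thmC} we may assume that $Z$ is large and $T\le Z^\eps$, since otherwise the convexity bound suffices once $B$ is large.

If $\sigma\in\cG(\fn)$ is Eisenstein, then $\mu$ ramifies at the primes dividing $\fn\neq\cO_F$, where $\omega$ does not. So $L(s,\sigma\times\omega)$ is entire for all $\sigma\in\cG(\fn)$. Apply the approximate functional equation \cite[Theorem 5.3]{IK04} and a dyadic partition, and truncate the Mellin integral for the weight at height $Z^\eps$. It then suffices to prove
\begin{equation}\label{eq:goal}
\int_{\cG(\fn,T)}|D_\sigma|^2d\sigma\lesssim Q\,\N\fn+\Omega Q^{-\frac12},\qquad D_\sigma=\sum_\fm\frac{\lambda_\sigma(\fm)\omega(\fm)}{\N\fm^{1/2}}V\Big(\frac{\N\fm}X\Big).
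\end{equation}
Here $X\lesssim\Omega\,\N\fn^{1/2}$, and $V$ is independent of $\sigma$, supported in $[1/2,2]$, and satisfies $V^{(j)}\ll_jZ^{j\eps}$. By Lemma \ref{lem:sieve} we may assume
\begin{equation}\label{eq:X}
\Omega Q^{-\frac12}\le X\lesssim\Omega\,\N\fn^{\frac12}.
\end{equation}

\subsection{Choice of the Test Vectors}
For $v\mid\infty$ define $\tau_v^0\in F_v$ by $\omega_v(e^z)=\psi_v(-\tau_v^0z)$, so that $C_v(\omega)\asymp(1+|\tau_v^0|)^{r_v}$. Put
\[
U_v=Z^{2\eps}Q_v^{1/(2r_v)},\qquad R_v=U_v+|\tau_v^0|/U_v.
\]
Fix $\beta\in C_c^\infty(F_v)$ of integral $1$ whose moments of orders $1,\dots,\lceil200/\eps\rceil$ vanish. Fix $\beta_1\in C_c^\infty(F_v)$ equal to $1$ on the support of $\beta$. Define $W_v(y)=\beta_1(U_v\log y)$ for $y$ near $1$, and $W_v(y)=0$ elsewhere. Let $W=\otimes_{v\mid\infty}W_v$.

Let $\mathcal T$ be the set of $\tau\in\A$ with $|\tau_v-\tau_v^0|\le Z^\eps R_v$ for $v\mid\infty$, with $\tau_v=\varpi_v^{-m_v}$ for $v\mid\ff$, and with $\tau_v=0$ otherwise. Here $\varpi_v$ is a uniformizer. Define
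\[
\mathcal P_\tau(\varphi)=\int_{F^\times\backslash\A^\times}\varphi(a(y)n(\tau))\,\omega(y)\,V\Big(\frac{D_F}{X|y|}\Big)d^\times y.
\]

\begin{lemma}\label{lem:period}
We have
\[
\int_{\cG(\fn,T)}|D_\sigma|^2d\sigma\lesssim1+\Omega\,\sup_{\tau\in\mathcal T}\int_{\cG(\fn,T)}|\mathcal P_\tau(\varphi_{\sigma,W})|^2d\sigma.
\]
\end{lemma}

\begin{proof}
The constant term of $\varphi_{\sigma,W}$ contributes $0$, as one sees by integrating over the units at a prime dividing $\fn$. Unfold the remaining Fourier expansion. At $v\mid\ff$ only the generators of $\fD_v^{-1}$ contribute, and they give a Gauss sum. Thus
\[
\mathcal P_\tau(\varphi_{\sigma,W})=\mathfrak g\sum_\fm\frac{\lambda_\sigma(\fm)\omega(\fm)}{\N\fm^{1/2}}\int_{F_\infty^\times}W(y)\psi_\infty(\tau_\infty y)\omega_\infty(y)V\Big(\frac{\N\fm}{X|y|_\infty}\Big)d^\times y,
\]
where $|\mathfrak g|\gg\N\ff^{-1/2}$.

For $v\mid\infty$ put $W_v^*(y)=U_v^{r_v}\overline\omega_v(y)\beta(U_v\log y)$ near $1$, and $0$ elsewhere. Since $W_v=1$ on its support, Fourier inversion gives
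\[
W_v^*(y)=W_v(y)\int_{F_v}c_v(\tau)\psi_v(\tau y)\,d\tau,\qquad\|c_v\|_2^2\ll U_v^{r_v}.
\]
The derivatives of order $j$ of $W_v^*(y)\psi_v(-\tau_v^0y)$ are $O_j(U_v^{r_v}R_v^j)$. So $c_v$ is negligible outside $|\tau-\tau_v^0|\le Z^\eps R_v$. By Cauchy--Schwarz, its $L^1$-norm on that set is $\lesssim(U_vR_v)^{r_v/2}\lesssim C_v(\omega)^{1/2}$.

Integrate the formula for $\mathcal P_\tau$ against $\prod_vc_v(\tau_v)$. The inner integral becomes
\[
\int_{F_\infty^\times}V\Big(\frac{\N\fm}{X|y|_\infty}\Big)\prod_{v\mid\infty}U_v^{r_v}\beta(U_v\log y_v)\,d^\times y.
\]
This vanishes unless $\N\fm\asymp X$. By Taylor's formula and the vanishing moments, it equals a positive constant times $V(\N\fm/X)$, up to $O(Z^{-100})$. The lemma follows from Minkowski's inequality.
\end{proof}

For $v\mid\infty$, let $J_v$ be the image in $G(F_v)$ of the set of matrices
\begin{equation}\label{eq:J}
\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(F_v),\qquad a,d=1+O(U_v^{-1}),\quad b=O(U_v),\quad c=O(U_v^{-2}).
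\end{equation}
It has volume $\asymp U_v^{-2r_v}$. The set $J_vJ_v^{-1}$ lies in a set of the same shape.

\begin{lemma}\label{lem:factor}
Let $v\mid\infty$. There are $O(1)$ functions $f_{v,j}\ll U_v^{2r_v}\one_{J_v}$, independent of $\sigma$, and functions $W_{\sigma,v,j}\in C_c^\infty(F_v^\times)$ with $\|W_{\sigma,v,j}\|^2\ll U_v^{-r_v}$, such that $W_v=\sum_j\sigma_v(f_{v,j})W_{\sigma,v,j}$.
\end{lemma}

\begin{proof}
Write $U=U_v$. For $e$ in a real basis of $F_v$, consider the one-parameter groups
\[
\overline\psi_v(tUe)\,\sigma_v(n(tUe)),\qquad\sigma_v(a(\exp(te/U))),\qquad\sigma_v(n^-(te/U^2)).
\]
We have $|\nu_v|\le U$. So by \eqref{eq:kir}, their generators send a function $h(U\log y)$, with $h$ in a bounded subset of $C_c^\infty(F_v)$, to another such function. For any generator $Y$ and smooth vector $w$,
\[
w=\int_0^1e^{tY}w\,dt+\int_0^1(t-1)e^{tY}Yw\,dt.
\]
Apply this to $W_v$ with the first generator, then to $W_v$ and $YW_v$ with the second, and so on in the order listed. The group elements that occur lie in $J_v$. The pushforward of Lebesgue measure on $[0,1]^{3r_v}$ has density $O(U^{2r_v})$.
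\end{proof}

\subsection{The Geometric Expansion}
For $v<\infty$ let $f_v$ be the idempotent attached to $K_0(\fn\fp_v^{k_v})\subset K_v$. Let $f_j$ be the product of these with one $f_{v,j}$ for each $v\mid\infty$. By Lemma \ref{lem:factor}, $\mathcal P_\tau(\varphi_{\sigma,W})$ is a sum of $O(1)$ terms $\int_{[G]}\varphi_{\sigma,W_{\sigma,j}}\Theta_j$, where
\[
\Theta_j(g)=\int_{F^\times\backslash\A^\times}\sum_{\gamma\in G(F)}f_j\big(n(-\tau)a(y)^{-1}\gamma g\big)\,\omega(y)V\Big(\frac{D_F}{X|y|}\Big)d^\times y.
\]
This function is bounded and compactly supported on $[G]$. Write $Q=Q_\infty Q_{\mathrm{fin}}$. Lemma \ref{lem:period} and \eqref{eq:bessel} give
\begin{equation}\label{eq:reduce}
\int_{\cG(\fn,T)}|D_\sigma|^2d\sigma\lesssim1+\Omega\,Q_\infty^{-\frac12}\sup_{\tau,j}\|\Theta_j\|^2.
\end{equation}

Fix $\tau$ and $j$. For $v\mid\infty$ put $f_v=f_{v,j}*f_{v,j}^*$. It is $O(U_v^{2r_v})$ and is supported on a set \eqref{eq:J}. At every place put $f_v'(g)=f_v(n(-\tau_v)gn(\tau_v))$. Let $f_v^\flat=f_v'$ for $v\mid\infty$, and
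\[
f_v^\flat(g)=\int_{\cO_v^\times}\int_{\cO_v^\times}f_v'\big(a(u_1)^{-1}ga(u_2)\big)\,\omega_v(u_1/u_2)\,d^\times u_1\,d^\times u_2\qquad(v<\infty).
\]
With $f^\flat=\otimes_vf_v^\flat$, opening the square gives
\[
\|\Theta_j\|^2\ll\iint_{\substack{y_1,y_2\in F^\times\backslash\A^\times\\|y_1|,|y_2|\asymp1/X}}\ \sum_{\gamma\in G(F)}\big|f^\flat\big(a(y_1)^{-1}\gamma a(y_2)\big)\big|\,d^\times y_1\,d^\times y_2.
\]

Let $\xi(\gamma)$ be the product of the diagonal entries of $\gamma$ divided by its determinant. No $\gamma$ with $\xi(\gamma)=0$ contributes, because of the support of $f_v$ at $v\mid\fn$. Those with $\xi(\gamma)=1$ are upper or lower triangular. For $\xi\ne0,1$, the elements with invariant $\xi$ form one free double coset of the diagonal torus, represented by $\gamma_\xi=\left(\begin{smallmatrix}1&1/\xi-1\\1&-1\end{smallmatrix}\right)$. Define
\begin{gather*}
\cE_v(\xi)=\iint_{(F_v^\times)^2}\big|f_v^\flat\big(a(y_1)^{-1}\gamma_\xi a(y_2)\big)\big|\,d^\times y_1d^\times y_2,\\
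\mathcal U_v^\pm(x)=\int_{F_v^\times}\big|f_v^\flat(n^\pm(x)a(y))\big|\,d^\times y.
\end{gather*}
Unfolding yields
\begin{equation}\label{eq:geom}
\|\Theta_j\|^2\ll\sum_{\xi\in F\setminus\{0,1\}}\prod_v\cE_v(\xi)+\sum_\pm\ \sup_{|y|\asymp1/X}\ \sum_{x\in F}\prod_v\mathcal U_v^\pm(xy_v^{\mp1}).
\end{equation}

\section{Bounds for the Orbital Integrals}\label{sec3}

Put $\ell_v(\xi)=(1+|\log_{q_v}|\xi|_v|)(1+|\log_{q_v}|1-\xi|_v|)$, with $q_v=2$ for $v\mid\infty$. We say that $\cE_v$ has \emph{type} $(A,M)$ if
\[
\cE_v\le\ell_v\sum_ih_i\one_{\mathcal B_i},\qquad\sum_ih_i\le A,\qquad\sum_ih_i\Vol(\mathcal B_i)\le M,
\]
for some balls $\mathcal B_i\subset F_v$ and numbers $h_i\ge0$.

\subsection{The non-Archimedean Integrals}
Let $v<\infty$ and $v\nmid\ff$. Then $f_v^\flat=f_v$. Put $A_v=f_v(1)$, which is $1$ for $v\nmid\fn$ and $\asymp\N\fn_v$ for $v\mid\fn$. Counting the possible valuations of the matrix entries gives
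\begin{equation}\label{eq:unram}
\cE_v\le A_v\ell_v\one_{1+\fn\cO_v},\qquad\mathcal U_v^+=A_v\one_{\cO_v},\qquad\mathcal U_v^-=A_v\one_{\fn\cO_v}.
\end{equation}

\begin{lemma}\label{lem:ram}
Let $v\mid\ff$ and $A_v=Q_v/C_v(\omega)$. Then $\cE_v$ has type $(O(A_v),O(Q_v^{-1/2}))$, and
\[
\mathcal U_v^+\ll A_v\big(\one_{\cO_v}+q_v^{-1}\one_{\fp_v^{-1}}\big),\qquad\mathcal U_v^-\ll A_v\one_{\fp_v^{m_v}}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $v$. Note that $f(1)\Vol(1+\fp^m)\asymp q^{k-m}=A$.

The value $f'(n(x)a(y))$ is nonzero exactly when $y\in\cO^\times$ and $y\equiv1-x/\tau\bmod\fp^m$. Hence
\[
\mathcal U^+(x)\ll A\,\Big|\int_{\cO^\times}(\overline\omega\one_{\cO^\times})\Big(1-\frac x{\tau u}\Big)d^\times u\Big|.
\]
The function $\overline\omega\one_{\cO^\times}$ has integral $0$ over $1+\fp^i$ for $0\le i<m$. So the last integral vanishes for $|x|>q$ and is $O(1/q)$ for $|x|=q$. Next,
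\begin{equation}\label{eq:lower}
n(-\tau)n^-(x)a(y)n(\tau)=\begin{pmatrix}y-\tau xy&\tau(y-1-\tau xy)\\xy&1+\tau xy\end{pmatrix}.
\end{equation}
If this lies in $K$, then $y\in\cO^\times$, $\tau x\in\cO$ and $y(1-\tau x)\equiv1\bmod\fp^m$. This proves the bound for $\mathcal U^-$.

For $\cE$ we use the Bruhat--Tits tree. Its vertices are the balls of the local field, and its ends are the points of the projective line. Let $\mathcal A$ be the apartment with ends $0,\infty$. Then $\mathcal A'=\gamma_\xi^{-1}\mathcal A$ has ends $1-1/\xi$ and $1$. The vertices at distance $m$ from $\mathcal A$ are the balls $z(1+\fp^m)$. The support of $f'$ is the pointwise stabilizer of the initial segment of length $k$ of the path from $\tau(1+\fp^m)$ to $\mathcal A$.

Put $z=\tau y_2$. It follows that $f'(a(y_1)^{-1}\gamma_\xi a(y_2))\ne0$ for some $y_1$ if and only if
\begin{itemize}
\item[$(*)$] the vertex $z(1+\fp^m)$ has distance $m$ from $\mathcal A'$, and its paths to $\mathcal A$ and $\mathcal A'$ share their first $k$ edges.
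\end{itemize}
In that case $y_1$ runs over one coset of $1+\fp^m$. If $k\ge1$, that coset is given by $\tau y_1\in\gamma_\xi(z)(1+\fp^m)$, so that
\begin{equation}\label{eq:phase}
\omega(y_1/y_2)=\omega\Big(\frac{z-1+1/\xi}{z(z-1)}\Big).
\end{equation}

\emph{Suppose $|\xi|\le1$.} The two apartments share at most $\ell(\xi)$ vertices, and $(*)$ forces $z$ to project to one of them. So $\cE(\xi)\ll A\,\ell(\xi)$. This is acceptable when $3k\le2m$, since then $A\le q^{-k/2}$. The only other case is $k=m=1$. There the balls $\fp$ and $1+\fp$ have volume $1/q$ and are acceptable. If $\xi$ and $1-\xi$ are units, $(*)$ says that $z$ is a unit not congruent to $1$ or $1-1/\xi$. Then $|y_1|$ and $|y_2|$ are constant, and Weil's bound applied to \eqref{eq:phase} gives $\cE(\xi)\ll q^{-1/2}$.

\emph{Suppose $|\xi|>1$.} The apartments are at distance $\log_q|\xi|$, and a vertex equidistant from both must branch off at the midpoint between them. So $(*)$ requires $|\xi|=q^{2i}$ with $1\le i\le m-k$, and $z=1+\varpi^ix$ with $x\in\cO$. For $k=0$ we get $\cE(\xi)\ll Aq^{-i}$. This suffices, since $\sum_{i\le m}Aq^{-i}q^{2i}\ll1$.

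For $k\ge1$, condition $(*)$ says exactly that $x\in\cO^\times$, and again $|y_1|$ and $|y_2|$ are constant. The argument of $\omega$ in \eqref{eq:phase} is $(1+\varpi^iu_0/x)/(1+\varpi^ix)$ with a unit $u_0$. After the substitution $x\mapsto x/(1-\varpi^ix)$ we obtain
\[
\cE(\xi)\ll Aq^{-i}|S|,\qquad S=\int_{\cO^\times}\omega\big(1+\varpi^i(u_1x+u_2/x)\big)\,dx,
\]
with units $u_1,u_2$. We claim that $S\ll q^{-l/2}$, where $l=m-i\ge1$.

For $l=1$ this is Weil's bound for Kloosterman sums. Let $l\ge2$. On $\fp^{\lceil l/2\rceil}$ the map $h\mapsto\omega(1+\varpi^ih)$ is an additive character, trivial on $\fp^l$ but not on $\fp^{l-1}$. Replace $x$ by $x(1+t)$ and average over $t\in\fp^{\lceil l/2\rceil}$. Only those $x$ with $u_1x^2\equiv u_2\bmod\fp^{\lfloor l/2\rfloor}$ survive, and they have measure $O(q^{-\lfloor l/2\rfloor})$. This proves the claim if $l$ is even or $v\mid2$. Otherwise $x=\pm\sqrt{u_2/u_1}\,(1+t)$ with $t\in\fp^{(l-1)/2}$, and $u_1x+u_2/x$ is congruent modulo $\fp^l$ to a fixed unit times $2+t^2$. The integral over $t$ is a quadratic Gauss sum, which saves the remaining factor $q^{1/2}$.

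Finally, $\sum_{i\le m-k}Aq^{-i}q^{-(m-i)/2}q^{2i}=\sum_{i\le m-k}q^{k-3(m-i)/2}\ll q^{-k/2}$.
\end{proof}

\subsection{The Archimedean Integrals}
No oscillation is needed at these places, because the saving is already contained in the factor $Q_\infty^{-1/2}$ of \eqref{eq:reduce}.

\begin{lemma}\label{lem:arch}
Let $v\mid\infty$ and $A_v=Q_v^{3/2}/C_v(\omega)$. Then $\cE_v$ has type $(Z^{O(\eps)}A_v,Z^{O(\eps)})$, and
\[
\mathcal U_v^+(x)\lesssim A_v\one_{|x|_v\lesssim C_v(\omega)Q_v^{-1/2}},\qquad\mathcal U_v^-(x)\lesssim A_v\one_{|x|_v\lesssim C_v(\omega)^{-1}}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $v$. Suppose first that $|\tau^0|\le U^2$. Since $Q\le C(\omega)^{1/2}$, we then have $C(\omega),U,|\tau|\lesssim1$. So $f'\lesssim1$, and $f'$ is supported on matrices of determinant $1$ with entries $\lesssim1$. All the assertions are immediate in this case.

Now let $|\tau^0|>U^2$. Then $|\tau|\asymp|\tau^0|$ and $(U^3/|\tau|)^r\lesssim A$. If $f'(n(x)a(y))\ne0$, then $y-1\ll1/U$ and $x+\tau(y-1)\ll U$. This gives the bound for $\mathcal U^+$. If \eqref{eq:lower} lies in the set \eqref{eq:J}, then comparing trace and determinant gives $y=1+o(1)$. Hence $\tau x=o(1)$ and $y(1-\tau x)-1\ll U/|\tau|$. This gives the bound for $\mathcal U^-$.

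An element of the support of $f'$ has the form
\[
n(\tau)\begin{pmatrix}a&b\\c&d\end{pmatrix}n(-\tau)=\begin{pmatrix}\alpha&b+\tau(d-a-u)\\u/\tau&\delta\end{pmatrix},
\]
with $a,b,c,d$ as in \eqref{eq:J}, and $u=\tau c$, $\alpha=a+u$, $\delta=d-u$. On the double coset of $\gamma_\xi$ we have $\alpha\delta=\xi$, and the off-diagonal entries have product $\xi-1$. The coordinates $y_1,y_2$ are monomials in $\alpha$ and $u$, so we may integrate against $d^\times\alpha\,d^\times u$. From
\[
(\xi-1)/u=b/\tau+d-a-u=b/\tau+\delta-\alpha+u
\]
we obtain
\begin{equation}\label{eq:two}
u+\frac{\xi-1}u\ll\frac1U,\qquad\alpha-\delta=u-\frac{\xi-1}u+O\Big(\frac U{|\tau|}\Big).
\end{equation}

Take two elements of the support with the same $\xi$ and $u$. Then
\[
(\alpha-\delta)-(\alpha'-\delta')=(\alpha/\alpha'-1)(\alpha'+\delta),\qquad\alpha'+\delta=a'+d=2+o(1).
\]
So for fixed $u$, the variable $\alpha$ lies in a set of multiplicative measure $O((U/|\tau|)^r)$.

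Since $u\ll|\tau|/U^2$, the first relation in \eqref{eq:two} gives $1-\xi\ll|\tau|^2/U^4$. If $U^2|1-\xi|$ exceeds a large constant, it also gives $u=\pm\sqrt{1-\xi}+O(1/U)$. Otherwise it gives $U|1-\xi|\ll|u|\ll1/U$. Therefore
\[
\cE(\xi)\ll\ell(\xi)\Big(\frac{U^3}{|\tau|}\Big)^r\big(1+U^2|1-\xi|\big)^{-r/2}\one_{|1-\xi|\ll|\tau|^2/U^4}.
\]
Use the balls centred at $1$ with dyadic radii $U^{-2}\le s\ll|\tau|^2/U^4$. Their total weighted volume is $\ll\sum_s(U^2s^{1/2}/|\tau|)^r\ll1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
An adelic product $\mathcal B$ of balls contains $O(1+\Vol(\mathcal B))$ elements of $F$. Put
\[
A=\prod_vA_v\lesssim Q\,Q_\infty^{1/2}\,\Omega^{-1}\N\fn.
\]
Every $\xi$ that contributes to \eqref{eq:geom} has height $Z^{O(1)}$, so $\prod_v\ell_v(\xi)\lesssim1$ by the divisor bound. The divisor bound also absorbs the implied constants at $v\mid\fn\ff$. By \eqref{eq:unram} and Lemmas \ref{lem:ram} and \ref{lem:arch},
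\[
\|\Theta_j\|^2\lesssim\big(A+Q_{\mathrm{fin}}^{-1/2}\big)+A\Big(1+\frac{C_\infty(\omega)}{XQ_\infty^{1/2}}\Big)+A\Big(1+\frac X{\Omega\,\N\fn}\Big).
\]
By \eqref{eq:X}, this is $\lesssim A+Q_{\mathrm{fin}}^{-1/2}$. Substituting into \eqref{eq:reduce} gives \eqref{eq:goal}. \qed

\section{The Fifth Moment}\label{sec4}

We use the fourth moment bound \cite[Theorems E and F]{Yan26}. Together with \eqref{eq:RS} it gives, for every ideal $\fd$ and $Y\ge1$,
\begin{equation}\label{eq:fourth}
\int_{C_\infty(\sigma)\le Y}|L(1/2,\sigma)|^4d\sigma\ll(Y\,\N\fd)^{1+\eps}.
\end{equation}
Here $\sigma$ runs over the generic spectrum of $G$ of conductor dividing $\fd$, of any Archimedean type.

\subsection{Choice of the Archimedean Data}
For $v\mid\infty$ let $\Phi_{3,v},\Phi_{4,v}\in C_c^\infty(F_v^2)$ be nonnegative bump functions of radius $T^{-B}$ centred at $e_1=(1,0)$ and $e_2=(0,1)$. Normalize them so that $\Phi_{3,v}(e_1g)\Phi_{4,v}(e_2g)|\det g|_v\,dg$ is a probability measure on $\mathrm{GL}_2(F_v)$. Let $W_{3,v}$ and $h_{4,v}$ be the associated Whittaker function and Godement section of $\one\boxplus\one$, as in \cite[\S2.1]{Yan26}.

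Let $W_v^\circ$ be the unit spherical vector of $\sigma_v$, and let $\Psi(\sigma)$ be the product over $v\mid\infty$ of the Rankin--Selberg integrals of $\overline{W_v^\circ}$, $W_{3,v}$ and $h_{4,v}$. Unfolding $W_{3,v}$ and $h_{4,v}$ gives
\[
\Psi(\sigma)=\prod_{v\mid\infty}\int_{\mathrm{GL}_2(F_v)}\Phi_{3,v}(e_1g)\Phi_{4,v}(e_2g)|\det g|_v\int_{F_v^\times}\overline{W_v^\circ(a(y)g)}\,d^\times y\,dg.
\]
For $g$ near $1$, the inner integral and its first derivatives are $\ll(1+|\nu|)^{O(1)}$ by \cite[Proposition 3.2.3]{MV10}. At $g=1$ it has size $L_v(1/2,\sigma)L_v(1,\sigma,\Ad)^{-1/2}\gg(1+|\nu|)^{-1}$ by Stirling's formula. Hence, if the exponent in the radius is large enough,
\begin{equation}\label{eq:Psi}
\Psi(\sigma)\ll(1+|\nu|)^B,\qquad\text{and}\qquad|\Psi(\sigma)|\gg T^{-B}\quad\text{for }|\nu|\le T.
\end{equation}

\subsection{The Twisted Fourth Moment}
Let $S$ be the set of places dividing $\fD\infty$. Let $\phi$ be a smooth bi-$K_S$-invariant function on $G(F_S)$, supported at each finite $v\in S$ on $K_v\cup K_va(\varpi_v)K_v$. Write $\widehat\phi(\sigma)$ for its spherical transform, and $\|\phi\|_b=\int|\phi(x)|\,\|x\|^bdx$, where $\|x\|$ is the norm of $x$ in the adjoint representation.

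\begin{prop}\label{prop:twisted}
There are $B_0=B_0(F,\eps)$ and weights $0\le w_\fn(\sigma)\ll1$, with $w_\fn(\sigma)\gg1$ on $\cG(\fn)$, with the following property. Let
\[
d\mu_\fn(\sigma)=w_\fn(\sigma)|\Psi(\sigma)|^2L(1/2,\sigma)^4\,d\sigma\qquad\text{on }\textstyle\bigcup_{\fd\mid\fn}\cG(\fd).
\]
Then for every ideal $\fc$ coprime to $\fD$, of norm $c$,
\[
\sum_{\substack{\fn\in\mathcal N\\(\fn,\fc)=1}}\Big|\int\lambda_\sigma(\fc)\widehat\phi(\sigma)\,d\mu_\fn(\sigma)\Big|\ll T^B\|\phi\|_{B_0}(Lc)^\eps L^2\big(Nc^{-\frac12}+N^{\frac12}c^{\frac12}\big).
\]
\end{prop}

\begin{proof}
We apply the reciprocity formula \cite[Theorem A]{Yan26} with all characters trivial. For Schwartz--Bruhat functions $\Phi_1,\dots,\Phi_4$ and shifts $\mathbf s$ near $\mathbf 0$, it expresses a fourth moment as a dual fourth moment plus finitely many meromorphically continued Rankin--Selberg integrals. As in \cite[\S4.3]{Yan26}, we pass to $\mathbf s=\mathbf 0$ by Cauchy's formula, on a small torus that avoids the poles of the correction terms.

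Outside $S$, take the data of \cite[\S4.2]{Yan26} with level $\fn$ and Hecke index $\fc$. At infinity take $\Phi_3,\Phi_4$ as above, and at finite $v\in S$ take both to be $\one_{\cO_v^2}$. For $x$ in the support of $\phi$, let the $S$-components of $\Phi_1,\Phi_2$ be $|\det x|^{1/2}\Phi_3(\cdot\,x)$ and $|\det x|^{1/2}\Phi_4(\cdot\,x)$, where $x$ is lifted with $|\det x_v|_v\asymp1$. Each fixed Schwartz seminorm of the Archimedean data is $(T\|x\|)^{O(1)}$. Only finitely many data occur at the finite places of $S$. We integrate the formula against $\phi(x)\,dx$.

\emph{The original side.} Moving $x$ onto $\sigma$ and integrating projects onto the $K_S$-fixed vector, with eigenvalue $\widehat\phi(\sigma)$. By \cite[Lemma 5.1]{Yan26}, the places dividing $\fc$ give the factor $\lambda_\sigma^*(\fc)$, where
\begin{equation}\label{eq:star}
\lambda_\sigma(\fc)=\sum_{\mathfrak b^2\mid\fc}\N\mathfrak b^{-1}\lambda_\sigma^*(\fc\mathfrak b^{-2}).
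\end{equation}
At $v\mid\fn$, the section $h_{4,v}$ restricts on $K_v$ to the idempotent of $K_0(\fn)$. The local weight is therefore
\[
\sum_{W'}\Big|\sum_{e\ge0}(e+1)W'(a(\varpi_v^e))\Big|^2,
\]
where $W'$ runs over an orthonormal basis of $K_0(\fn)$-fixed vectors. It is $\asymp1$ if $\sigma_v$ has conductor $\fn\cO_v$. It is $O(1)$ in general, because the basis may be taken to consist of bounded combinations of at most three translates of the newvector; see the proof of \cite[Lemma 7.4]{Yan26}. Absorbing positive factors of size $\asymp1$ into $w_\fn$, we find that the original side is $\int\lambda_\sigma^*(\fc)\widehat\phi(\sigma)\,d\mu_\fn$.

\emph{The correction terms.} Each is the product of a factor at $S$ and a factor outside $S$. The factor outside $S$ is the one estimated in \cite[\S6, \S8, \S9]{Yan26}. There it is shown, uniformly on the torus, to be
\[
\ll(Nc)^\eps\big(Nc^{-1/2}+c^{1/2}\big).
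\]
The factor at $S$ is independent of $\fn$ and $\fc$. Being a continued local Rankin--Selberg integral, it is continuous in the Schwartz data and holomorphic in $\mathbf s$ near the torus. By uniform boundedness it is $\ll(T\|x\|)^B$.

\emph{The dual side.} It is supported on generic $\sigma'$ of conductor dividing $\fc\fD$. By \cite[Lemmas 7.4 and 7.5]{Yan26}, which also cover the continuous spectrum \cite[\S7.2]{Yan26}, the places dividing $\fc\fn$ contribute a weight
\[
\ll(Nc)^\eps N^{\frac12}c^{-\frac12}\sum_{\mathfrak a\mid\fn}|\lambda_{\sigma'}(\mathfrak a)|.
\]
The finite places of $S$ contribute $O(1)$. The Archimedean periods are invariant trilinear forms, bounded by Sobolev norms uniformly in $\sigma'$ \cite[Proposition 3.2.3]{MV10}. Integration by parts therefore bounds the Archimedean weight by $(T\|x\|)^BC_\infty(\sigma')^{-2}$. By the Hecke relation and \eqref{eq:RS},
\[
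\sum_{\substack{\fn\in\mathcal N\\(\fn,\fc)=1}}\sum_{\mathfrak a\mid\fn}|\lambda_{\sigma'}(\mathfrak a)|\ll\Big(\sum_{\N\fp\le2L}\big(1+|\lambda_{\sigma'}(\fp)|^2\big)\Big)^2\ll L^2(LC(\sigma'))^\eps.
\]
By \eqref{eq:fourth}, the dual side summed over $\fn$ is $\ll(T\|x\|)^B(Lc)^\eps L^2N^{1/2}c^{1/2}$.

This proves the proposition with $\lambda_\sigma^*$ in place of $\lambda_\sigma$, and \eqref{eq:star} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Let $L_S$ and $L^S$ denote the products of the local factors in and outside $S$. Take $B_1$ large in terms of $B_0$, and put
\[
m_s(\sigma)=\frac{L_\infty(B_1,\sigma)}{L_S(1/2-s,\sigma)}\exp\Big(T^{-2}\sum_{v\mid\infty}\nu_v^2\Big).
\]
This is entire in $s$, even and holomorphic in $|\operatorname{Re}\nu_v|<B_1$, and of degree one in $\lambda_\sigma(\fp)$ for $\fp\mid\fD$. For $0\le\operatorname{Re}s\le2$ and $|\operatorname{Re}\nu_v|\le B_1-1$, Stirling's formula gives
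\[
m_s(\sigma)\ll e^{B|s|}M(\sigma),\qquad M(\sigma)=(1+|\nu|)^B\exp\Big(-T^{-2}\sum_{v\mid\infty}|\nu_v|^2\Big).
\]
By spherical inversion \cite[Theorem 1]{Ank91}, $m_s=\widehat\phi_s$ with $\|\phi_s\|_{B_0}\ll T^Be^{B|s|}$. For $\fn\in\mathcal N$ define
\[
R_\fn(\sigma)=\sum_{(\fc,\fn\fD)=1}\frac{\lambda_\sigma(\fc)}{\N\fc^{1/2}}\cdot\frac1{2\pi i}\int_{(2)}m_s(\sigma)\Big(\frac{D_F\N\fn^{1/2}}{\N\fc}\Big)^se^{s^2}\frac{ds}s.
\]
Move the contour to $\operatorname{Re}s=\eps$ when $\N\fc\le N^{1/2}$, and apply Proposition \ref{prop:twisted}. This gives
\begin{equation}\label{eq:R}
\sum_{\fn\in\mathcal N}\Big|\int R_\fn\,d\mu_\fn\Big|\ll T^BL^{2+\eps}\sum_\fc\Big(\frac N{\N\fc}+N^{\frac12}\Big)\frac{\N\fc^{\eps}}{1+\N\fc^2/N}\ll T^BL^{2+O(\eps)}N.
\end{equation}

Let $R_\fn^*$ be defined like $R_\fn$, but without the condition $(\fc,\fn)=1$. If $\sigma\in\cG(\fn)$ and $L(1/2,\sigma)\ne0$, the root number is $1$. Then $m_s(\sigma)L^S(1/2+s,\sigma)(D_F\N\fn^{1/2})^s$ is entire and even, so
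\[
2R_\fn^*(\sigma)=m_0(\sigma)L^S(1/2,\sigma).
\]
The right side is nonnegative, and it is $\gg L(1/2,\sigma)$ for $|\nu|\le T$. The representations with $L(1/2,\sigma)=0$ have no $\mu_\fn$-mass.

On the line $\operatorname{Re}s=1/2+\eps$, the bound \eqref{eq:RS} gives $R_\fn(\sigma)\ll N^{1/4+\eps}M(\sigma)$ for all $\sigma$. For $\sigma\in\cG(\fn)$ the Euler factors at $\fn$ are $1+O(1/L)$ on this line, so $R_\fn(\sigma)-R_\fn^*(\sigma)\ll L^{-1}N^{1/4+\eps}M(\sigma)$. A proper divisor of $\fn$ has norm $O(N/L)$. By \eqref{eq:fourth} and \eqref{eq:Psi},
\[
\int R_\fn\,d\mu_\fn=\int_{\cG(\fn)}R_\fn^*\,d\mu_\fn+O\big(T^BN^{5/4+\eps}L^{-1}\big).
\]
Since $N\le L^4$, the error is $O(T^BN^{1+\eps})$. Theorem \ref{thmD} now follows from \eqref{eq:R}, positivity and the lower bound in \eqref{eq:Psi}. \qed

\part{Subconvexity}

\section{Proof of the Main Theorems}\label{sec5}

Write $C=C(\pi)$, and recall that $\Omega\ll C$. We may assume that $C$ is large.

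\subsection{Amplification}
Let $C^\eps\le L\le C$. Let $\mathfrak L$ be the set of primes $L<\N\fp\le2L$ at which $\pi$ is unramified. Let $\mathcal M$ be the multiset consisting of
\begin{itemize}
\item the \emph{diagonal} ideals $\fp^e$, for $\fp\in\mathfrak L$ and $e\in\{0,2,4\}$;
\item the \emph{off-diagonal} ideals $\fp_1^{e_1}\fp_2^{e_2}$, for $\fp_1\ne\fp_2$ in $\mathfrak L$ and $e_1,e_2\in\{1,2\}$.
\end{itemize}
Put
\[
\mathcal D(\fd)=\int_{\cG(\fd)}e^{-|\nu|}L(1/2,\sigma)^3\,|L(1/2,\sigma\times\omega)|\,d\sigma.
\]

\begin{prop}[Yang]\label{prop:amp}
We have
\[
|L(1/2,\pi)|^4\ll C^\eps\bigg(\frac CL+L^2\Omega^{\frac12}+\frac{C^{1/2}}{\rho^{\vartheta}L^2}\sum_{\fn\in\mathcal M}\N\fn^{-\frac12}\sum_{\fd\mid\fn}\mathcal D(\fd)\bigg).
\]
\end{prop}

\begin{proof}
The amplification in \cite[\S10.4]{Yan26} bounds $C^{-\eps}L^2|L(1/2,\pi)|^4$ by $\sum_{\fn\in\mathcal M}|\mathcal J(\fn)|$, where $\mathcal J(\fn)=\mathbf C_\infty\mathcal J^\heartsuit_{\mathrm{Spec}}(\mathbf 0,\mathfrak X_\fn)$ is the twisted fourth moment defined there. The first display in the proof of \cite[Theorem 10.3]{Yan26}, with $|\lambda_\sigma(\mathfrak a)|\ll\N\mathfrak a^{\vartheta+\eps}$, reads
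\[
\mathcal J(\fn)\ll C^\eps\Big(C\,\N\fn^{-\frac12}+\Omega^{\frac12}\N\fn^{\frac12}+C^{\frac12}\rho^{-\vartheta}\N\fn^{-\frac12}\sum_{\fd\mid\fn}\mathcal D(\fd)\Big).
\]
It remains to note that $\sum_{\mathcal M}\N\fn^{-1/2}\ll L$ and $\sum_{\mathcal M}\N\fn^{1/2}\ll L^4$.
\end{proof}

\subsection{The Dual Moment}

\begin{prop}\label{prop:dual}
For every admissible $Q$,
\[
\sum_{\fn\in\mathcal M}\N\fn^{-\frac12}\sum_{\fd\mid\fn}\mathcal D(\fd)\ll C^\eps\Big(L\,\Omega^{\frac12}+L^{2+2\kappa}\big(L^2Q^{\frac12}+\Omega^{\frac12}Q^{-\frac14}\big)\Big).
\]
\end{prop}

\begin{proof}
Convexity gives $\mathcal D(\cO_F)\ll\Omega^{1/2+\eps}$, which accounts for the first term. Let $\fd\ne\cO_F$, and put $M_k(\fd,T)=\int_{\cG(\fd,T)}L(1/2,\sigma)^kd\sigma$. The ideal $\fd$ is coprime to $\ff$ and has norm $O(L^4)$. By Cauchy--Schwarz and Theorem \ref{thmC},
\[
\mathcal D(\fd)\ll C^\eps\big(L^2Q^{\frac12}+\Omega^{\frac12}Q^{-\frac14}\big)\sum_{T=2,4,8,\dots}e^{-T/2}\,T^BM_6(\fd,T)^{\frac12}.
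\]
So it suffices to show that
\begin{equation}\label{eq:six}
\sum_{\fn\in\mathcal M}\N\fn^{-\frac12}\sum_{\cO_F\ne\fd\mid\fn}M_6(\fd,T)^{\frac12}\ll T^BL^{2+2\kappa+\eps}.
\end{equation}

Let $\fd=\fp^e$. Convexity and \eqref{eq:fourth} give $M_6^{1/2}\ll T^BL^{3e/4+\eps}$. Apart from the factor $T^BL^\eps$, each of the $O(L)$ diagonal ideals contributes $O(\N\fn^{1/4})=O(L)$. Each of the $O(L^2)$ off-diagonal ideals contributes $O(L^{3e/4-(e+1)/2})=O(1)$, since $e\le2$ there. Both are acceptable.

Let $\fd=\fp_1^{e_1}\fp_2^{e_2}$ and $N=L^{e_1+e_2}$. Each such $\fd$ divides $O(1)$ members of $\mathcal M$. For cuspidal $\sigma\in\cG(\fd,T)$, positivity and \eqref{eq:RS} give $L(1/2,\sigma)\ll(TL)^\eps M_5^{1/5}$. For Eisenstein $\sigma$, the Burgess bound $L(1/2,\chi)\ll C(\chi)^{3/16+\eps}$ for Hecke characters \cite[Corollary 1.2]{Yan23a} gives $L(1/2,\sigma)\ll T^BN^{1/5}$. Hence $M_6\ll T^BL^\eps(M_5+N)^{6/5}$. By H\"older's inequality and Theorem \ref{thmD},
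\[
N^{-\frac12}\sum_\fd M_6(\fd,T)^{\frac12}\ll T^BL^{2+\eps}N^{\frac1{10}}.
\]
Since $N\le L^4$, this proves \eqref{eq:six} for $\kappa=1/5$.

Now let $F=\mathbb{Q}$. If $N\le L^3$, then $N^{1/10}\le L^{1/3}$ already. If $N=L^4$, the conductor $\fd$ is an odd square, and the Weyl bound $L(1/2,\sigma)\ll C(\sigma)^{1/6+\eps}$ holds. This is \cite[Corollary 1.2]{HPY25} for cuspidal $\sigma$, and follows from the cube-free Weyl bound of \cite{PY20} for Eisenstein $\sigma$. So $M_6\ll T^BN^{1/6+\eps}M_5$, which replaces $N^{1/10}$ by $N^{1/12}=L^{1/3}$. This proves \eqref{eq:six} for $\kappa=1/6$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Combine Propositions \ref{prop:amp} and \ref{prop:dual}. Since $\rho\ll1$, the terms $L^2\Omega^{1/2}$ and $C\rho^{1/2-\vartheta}/L$ are absorbed, and
\[
|L(1/2,\pi)|^4\ll C^\eps\Big(CL^{-1}+C^{\frac12}\rho^{-\vartheta}Q^{\frac12}L^{2+2\kappa}+C\rho^{\frac12-\vartheta}Q^{-\frac14}L^{2\kappa}\Big).
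\]
Thus $L(1/2,\pi)\ll C^{1/4+\eps}L^{-1/4}$ whenever some admissible $Q$ satisfies
\begin{equation}\label{eq:window}
Q_0:=L^{4+8\kappa}\rho^{2-4\vartheta}\ \ll\ Q\ \ll\ C\rho^{2\vartheta}L^{-6-4\kappa}.
\end{equation}
For $L<C^\eps$ the same conclusion holds by convexity. Taking the largest $L$ allowed by \eqref{eq:window} proves the theorem. \qed

\subsection{Proof of Theorem \ref{thmA}}
Take $\vartheta=7/64$. We verify \eqref{eq:window} in each case, using two observations.

First, suppose that $L\le C^{4/35}$, as is true of all the choices below. Since $\rho\ge1/C$ and $\frac4{35}\cdot\frac{34}5<\frac{25}{32}$, the value $Q=1$ satisfies the upper bound in \eqref{eq:window}. So we are done whenever $Q_0\le1$.

Second, raise the exponents $k_v$ one unit at a time, and the Archimedean $Q_v$ continuously. This leads through admissible numbers from $1$ to a number $\gg\Omega^{1/2}$, in steps of ratio at most $P$. If $L^{4+8\kappa}\le C^{1/2}$, then $Q_0\ll\Omega^{1/2}$. If also $Q_0>1$, there is therefore an admissible $Q$ with
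\begin{equation}\label{eq:chain}
Q_0\ll Q\le PQ_0.
\end{equation}

For \eqref{eq:A1}, take the smallest available $\kappa$, so that $4\delta_F=1/(10+12\kappa)$, and let $L=(C/P)^{4\delta_F}$. Then $L^{4+8\kappa}\le C^{1/2}$. If $Q_0>1$, then \eqref{eq:chain} gives
\[
Q\ll PL^{4+8\kappa}\rho^{2\vartheta}=C\rho^{2\vartheta}L^{-6-4\kappa}.
\]

For \eqref{eq:A2}, take $\kappa=1/5$ and $L=\min\{C^{1/18},(C/P)^{1/8}\}$, and assume $Q_0>1$. If $P\le Q_0$, then \eqref{eq:chain} gives
\[
Q\le Q_0^2\ll L^{56/5}\rho^{2\vartheta}\le C\rho^{2\vartheta}L^{-34/5}.
\]
If $P>Q_0$, take $Q=P$, which is admissible. The inequality $Q_0>1$ implies $\rho^{2\vartheta}\gg L^{-1}$, so $P\le CL^{-8}\ll C\rho^{2\vartheta}L^{-34/5}$.

For \eqref{eq:A3}, take $L=C^{4\delta_F}$ and $L=C^{4/35}$ respectively, with the smallest available $\kappa$. Then $Q_0\le1$, because
\[
4\delta_F(4+8\kappa)\le\tfrac{14}{31}<\tfrac{25}{16}\cdot\tfrac{29}{100},\qquad\tfrac4{35}(4+8\kappa)\le\tfrac{16}{25}<\tfrac{25}{16}\cdot\tfrac37.
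\]
This completes the proof. \qed

\end{document}
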